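# A short proof that the Néron–Severi Lie algebra acts on the Chow ring of the Hilbert scheme of a K3 surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oberdieck proved that the Néron–Severi Lie algebra of the Hilbert scheme of points of a K3 surface acts by Chow correspondences. We give a proof that uses neither Nakajima operators nor Lehn's formula. A dimension count places the Lie algebra in a small space of correspondences. An elementary lemma on vectors in the plane shows that identities between products of two such correspondences can be tested in cohomology. The commutation relations therefore lift automatically.

## 1. Introduction

Chow groups $A^*$ and cohomology groups have rational coefficients unless stated otherwise. Let $S$ be a complex projective K3 surface, let $n\ge 1$, and let $X=\operatorname{Hilb}^n(S)$.

For $a\in A^1(X)$, let $e_a$ be cup product with $a$ on $H^*(X)$. Let $h$ act on $H^i(X)$ by $i-2n$. If $e_a$ and $h$ extend to an $\mathfrak{sl}_2$-triple $(e_a,f_a,h)$, then $f_a$ is unique. These triples generate the *Néron–Severi Lie algebra* $\mathfrak g=\mathfrak g_{\rm NS}(X)\subset\operatorname{End}H^*(X)$. The cycle class map
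$$\operatorname{cl}:A^*(X\times X)\to\operatorname{End}H^*(X)$$
is a ring homomorphism for composition of correspondences.

**Theorem** (Oberdieck [Ob, Theorem 1.1]). *There is a Lie algebra homomorphism $\rho:\mathfrak g\to A^*(X\times X)$ such that $\operatorname{cl}\circ\rho$ is the inclusion. It sends $e_a$ to the correspondence $\Delta_{X*}a$ of multiplication by $a$, for every $a\in A^1(X)$.*

### Previous work

To my knowledge, the proof in [Ob] is the only one in the literature, and later work such as [NOY] builds on it. It has three steps.

1. Express $e_a$ in Nakajima operators, using Maulik and Neguț's lift [MN] of Lehn's formula [Le] to Chow groups.
2. Write down candidates for the $f_a$, including a cubic expression in Nakajima operators.
3. Verify seven families of commutation relations. The hardest is a normal-ordering calculation with two cubic operators, which closes up because $S$ has Euler number $24$.

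The relations would lift for free if the ring generated by divisors and diagonals on every power $S^r$ injected into cohomology. Voisin [Vo] proved this injectivity for bounded $r$. Yin [Yi] showed that injectivity for all $r$ is equivalent to Kimura's finite-dimensionality conjecture for $S$. We use neither result.

### What is new

The proof is new, and it replaces all three steps. Working with one fixed $n$, we define subspaces $F_0\subset F_1\subset F_2\subset\cdots$ of $A^*(X\times X)$ and show that
$$F_k\circ F_l\subset F_{k+l},\qquad \mathfrak g\subset\operatorname{cl}(F_1),\qquad \operatorname{cl}\text{ is injective on }F_2 .$$
Then $\rho(x)$ is the unique lift of $x$ to $F_1$.

There are three inputs. Two of them, the Beauville–Voisin relations and the structure of $\mathfrak g$ in cohomology, are also used in [Ob]. The third is the de Cataldo–Migliorini decomposition of the diagonal, an additive result valid for every smooth projective surface.

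Several ideas are borrowed. Our diagrams are the monomials used by Voisin and Yin, composed as in Brauer's diagram algebra. Lifting relations through a subspace that injects into cohomology is Voisin's strategy, and [Ob] mentions it for the easier relations. Our dimension count is that of [dCM, §5.1], carried one codimension further.

The proof occupies Sections 2–5. Section 6 is not needed for the theorem. It recovers the remaining assertions of [Ob]: the weak splitting corollary and the explicit formulas.

## 2. The three inputs

Subscripts on classes denote pullback from the indicated factors of a power of $S$.

### The Beauville–Voisin relations

Let $c\in A^2(S)$ be the class of a point on a rational curve, and let $\Delta$ be the diagonal of $S$. For $\alpha\in A^1(S)$ we have [BV]
$$\Delta_*\alpha=\alpha_1c_2+c_1\alpha_2,\qquad 
\Delta_{123}=\Delta_{12}c_3+\Delta_{13}c_2+\Delta_{23}c_1-c_1c_2-c_1c_3-c_2c_3. \tag{1}$$

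The space $N=\mathbb Q1\oplus A^1(S)\oplus\mathbb Qc$ is finite-dimensional, with nondegenerate intersection pairing. Fix a homogeneous basis $B$ of $N$, with dual basis $(\beta^\vee)_{\beta\in B}$. Define $\tau\in A^2(S\times S)$ by
$$\Delta=\tau+\sum_{\beta\in B}\beta\times\beta^\vee. \tag{2}$$
The sum is a symmetric idempotent correspondence that acts as the identity on $N$. Hence $\tau$ is symmetric, $\tau\circ\tau=\tau$, and $\tau(N)=0$.

In cohomology, $\tau$ is the orthogonal projection onto $T=N^\perp\subset H^2(S)$. The real and imaginary parts of the holomorphic two-form span a Euclidean plane $E\subset T_{\mathbb R}$.

### The de Cataldo–Migliorini decomposition

For a partition $\lambda$ of $n$ with $\ell(\lambda)$ parts, put $S^\lambda=S^{\ell(\lambda)}$. Let $G_\lambda$ be the group of permutations of equal parts, and let $p_\lambda$ be its averaging projector on $S^\lambda$. The variety
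$$\Gamma_\lambda=\Big\{(x,\xi)\in S^\lambda\times X:\ \text{the zero-cycle of }\xi\text{ is }\textstyle\sum_i\lambda_ix_i\Big\}$$
is $G_\lambda$-invariant, of dimension $n+\ell(\lambda)$. View it as a correspondence from $S^\lambda$ to $X$. There are nonzero rational numbers $z_\lambda$ such that
$${}^t\Gamma_\mu\circ\Gamma_\lambda=\begin{cases}z_\lambda\,p_\lambda&\mu=\lambda,\\0&\mu\ne\lambda,\end{cases}
\qquad\qquad 
\Delta_X=\sum_\lambda z_\lambda^{-1}\,\Gamma_\lambda\circ{}^t\Gamma_\lambda . \tag{3}$$
These are Propositions 5.1.3, 5.1.4 and 6.1.5 of [dCM], pulled back from $S^\lambda/G_\lambda$ to $S^\lambda$.

### The Lie algebra in cohomology

The Beauville–Bogomolov form extends the intersection form of $S$ and gives an orthogonal decomposition $A^1(X)=A^1(S)\oplus\mathbb Q\delta$. Here $-2\delta$ is the divisor of nonreduced subschemes, so $\delta=0$ if $n=1$. A class $\alpha\in A^1(S)$ gives a class on $X$ by descending $\sum_i\alpha_i$ to the symmetric product and pulling back.

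Let $U$ be a hyperbolic plane with standard basis $\mathsf e,\mathsf f$. By Looijenga–Lunts [LL] and Verbitsky [Ve] (see [GKLR, §2] for rational coefficients),
$$\mathfrak g\cong\mathfrak{so}(A^1(X)\oplus U)={\textstyle\bigwedge^2}(A^1(X)\oplus U).$$
Under this isomorphism $e_a=\mathsf e\wedge a$ and $h=2\,\mathsf e\wedge\mathsf f$. The element $\tilde f_a=-2\,\mathsf f\wedge a$ is linear in $a$, and equals $(a,a)f_a$ when $(a,a)\neq0$. In this orthogonal Lie algebra,
$$[e_a,\tilde f_b]=2\,a\wedge b+(a,b)h,\qquad 
[\tilde f_\alpha,[\tilde f_\alpha,e_\delta]]=2(\alpha,\alpha)\tilde f_\delta \tag{4}$$
for $a,b\in A^1(X)$ and $\alpha\in A^1(S)$.

## 3. Diagrams

Let $\lambda,\mu$ be partitions of $n$. Take one *vertex* for each factor of $S^\lambda\times S^\mu$, and call the corresponding part of $\lambda$ or $\mu$ its *weight*.

A $(\lambda,\mu)$-*diagram* consists of disjoint pairs of vertices, called *edges*, together with a *label* in $B$ on each remaining vertex. A diagram $D$ defines a class in $A^*(S^\lambda\times S^\mu)$, also written $D$. It is the exterior product of the labels and of one copy of $\tau$ for each edge.

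An edge is *straight* if it joins a vertex of $\lambda$ to a vertex of $\mu$ of the same weight. Every other edge is *bent*.

**Definition.** Let $F_k\subset A^*(X\times X)$ be the span of all $\Gamma_\mu\circ D\circ{}^t\Gamma_\lambda$, where $\lambda,\mu$ are partitions of $n$ and $D$ is a $(\lambda,\mu)$-diagram with at most $k$ bent edges.

The group $G_\lambda\times G_\mu$ permutes the diagrams. Both the number of bent edges and the class $\Gamma_\mu\circ D\circ{}^t\Gamma_\lambda$ depend only on the orbit of $D$.

**Lemma 1.** $F_k\circ F_l\subset F_{k+l}$.

*Proof.* By (3), it suffices to compose a $(\lambda,\mu)$-diagram with a $(\mu,\nu)$-diagram. Glue them along the vertices of $\mu$. Call these vertices *middle* and the others *outer*. The composition is the exterior product of the contributions of the connected components, which are as follows.

- A component with only middle vertices contributes a number.
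- A labelled outer vertex keeps its label.
- A path from an outer vertex to a labelled middle vertex contributes $0$, because $\tau(N)=0$.
- A path between two outer vertices contributes an edge, because $\tau\circ\tau=\tau$.

In the last case, if all edges of the path are straight, then the path runs from $\lambda$ through $\mu$ to $\nu$ with constant weight, and the new edge is straight. So the total number of bent edges does not increase. ∎

**Lemma 2.** *The map $\operatorname{cl}$ is injective on $F_2$.*

*Proof.* Let $Z\in F_2$ be homologically trivial. Write $Z=\sum a_D\,\Gamma_\mu\circ D\circ{}^t\Gamma_\lambda$, using one diagram from each orbit with at most two bent edges. Fix $\lambda$ and $\mu$. Composing with ${}^t\Gamma_\mu$ and $\Gamma_\lambda$ and using (3), we see that the sum $\sum a_DD$ over $(\lambda,\mu)$-diagrams pairs to zero with every $G_\lambda\times G_\mu$-invariant cohomology class.

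*Step 1: from diagrams to polynomials.* For $1\le i\le n$, choose vectors $x_i,y_i\in E$ and real numbers $\xi_{i\beta},\eta_{i\beta}$. Put the class $x_i+\sum_\beta\xi_{i\beta}\beta^\vee$ on each vertex of $\lambda$ of weight $i$. Put $y_i+\sum_\beta\eta_{i\beta}\beta^\vee$ on each vertex of $\mu$ of weight $i$.

The exterior product of these classes is invariant, and its pairing with $D$ is a monomial. Each label gives a factor $\xi_{i\beta}$ or $\eta_{i\beta}$. Each straight edge gives a factor $s_i=(x_i,y_i)$. Each bent edge gives one of the *bent products*
$$(x_i,x_j),\qquad (y_i,y_j),\qquad\text{or}\qquad (x_i,y_j)\ \text{ with } i\ne j .$$
As a formal expression, this monomial determines the orbit of $D$. Since the $\xi_{i\beta}$ and $\eta_{i\beta}$ are independent variables, the vanishing of all $a_D$ follows from this claim.

> Let $P=\sum_m s^mP_m$ be a nonzero formal polynomial, where $m$ runs over multi-indices and each $P_m$ is a polynomial of degree at most two in the bent products. Then $P$ does not vanish identically on $E^{2n}$.

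*Step 2: removing the straight edges.* Suppose $P$ does vanish. By scaling the vectors separately, we may assume $P$ is homogeneous in each of them. Choose $m$ of least total degree with $P_m\ne0$.

Call a configuration $(x,y)\in E^{2n}$ *orthonormal* if $x_i,y_i$ is an orthonormal basis of $E$ for every $i$. For such a configuration, evaluate $P$ at the vectors $x_i$ and $y_i+t_ix_i$. Then $s_i=t_i$, so the coefficient of $t^m$ is $P_m(x,y)$. Thus $P_m$ vanishes on all orthonormal configurations.

*Step 3: at most four vectors.* By homogeneity, all monomials of $P_m$ are pairings of one fixed list of $0$, $2$ or $4$ vector variables, possibly with repetitions.

Suppose $P_m$ contains a monomial $(u,v)(u',v')$ with $\{u,v\}\cap\{u',v'\}=\emptyset$ as sets of variables. Take an orthonormal basis $\varepsilon,\varepsilon'$ of $E$, and set $u=v=\varepsilon$ and $u'=v'=\varepsilon'$. Both products are bent, so this never assigns the same vector to $x_i$ and $y_i$. It therefore extends to an orthonormal configuration. There our monomial equals $1$ and every other pairing of the list equals $0$, a contradiction.

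It follows that $P_m$ has only one term. This is clear for a list of length $0$ or $2$. For length $4$, any monomial of $P_m$ has the form $(u,v)(u,v')$. The only other pairing of its list is $(u,u)(v,v')$, which is either the same monomial or of the type just excluded.

Finally, obtain the bases $x_i,y_i$ by rotating $\varepsilon,\varepsilon'$ through $n$ distinct angles in $[0,\pi/2)$. No bent product vanishes on this configuration, so neither does $P_m$. This contradiction proves the claim. ∎

## 4. The generators

**Lemma 3.** *For every $a\in A^1(X)$ we have $\Delta_{X*}a\in F_1$.*

*Proof.* By (3), it suffices to show that each class
$$Y={}^t\Gamma_\mu\circ\Delta_{X*}a\circ\Gamma_\lambda\in A^*(S^\lambda\times S^\mu)$$
is a combination of diagrams with at most one bent edge. Let $r=\ell(\lambda)+\ell(\mu)$ be the number of vertices. The dimension of $Y$ is
$$(n+\ell(\lambda))+(n+\ell(\mu))-2n-1=r-1 .$$
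By the refined intersection product [Fu, §8.1], $Y$ is represented by a cycle on the closed set
$$\Big\{(x,y)\in S^\lambda\times S^\mu:\ \textstyle\sum_i\lambda_ix_i=\sum_j\mu_jy_j\ \text{ as zero-cycles}\Big\}.$$

This set is a union of partial diagonals $S^k\subset S^r$. Each is given by dividing the vertices into $k$ blocks so that, in every block, the weights from $\lambda$ and the weights from $\mu$ have the same sum. Every block has at least two vertices, so $2k\le r$. A block with exactly two vertices is a straight pair.

A component of our cycle has dimension $r-1$ and lies in one of these $S^k$. Hence $2k\geq r-1$, which leaves two cases.

- **$2k=r$.** All blocks are straight pairs, and the component is a divisor on $S^k$. Since $H^1(S,\mathcal O_S)=0$, its class is a sum of pullbacks from the factors. Its class in $S^r$ is therefore a sum of products of one $\Delta_*\alpha$ with diagonals on straight pairs.
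- **$2k=r-1$.** One block has three vertices, the others are straight pairs, and the component is all of $S^k$. Its class is the product of one small diagonal with diagonals on straight pairs.

Now expand using (1) and (2). A diagonal on a straight pair gives no bent edge, $\Delta_*\alpha$ gives no edge, and each term of the small diagonal has at most one edge. ∎

**Lemma 4.** *For every $\alpha\in A^1(S)$ we have $\tilde f_\alpha\in\operatorname{cl}(F_0)$.*

*Proof.* By linearity we may assume $(\alpha,\alpha)\ne0$. The correspondence $\phi=2(\alpha_1+\alpha_2)$ acts on $H^*(S)$ by
$$1\mapsto0,\qquad u\mapsto2(\alpha,u)1\quad(u\in H^2(S)),\qquad c\mapsto2\alpha .$$
So $[e_\alpha,\phi]=(\alpha,\alpha)h$ on $H^*(S)$.

Let a superscript $(i)$ denote action on the $i$-th factor of $S^\lambda$. Put
$$\phi_\lambda=\sum_i\lambda_i^{-1}\phi^{(i)},\qquad 
\Phi=\sum_\lambda z_\lambda^{-1}\,\Gamma_\lambda\circ\phi_\lambda\circ{}^t\Gamma_\lambda .$$
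By (2), $\Phi\in F_0$. In cohomology,
$$e_\alpha\Gamma_\lambda=\Gamma_\lambda\sum_i\lambda_ie_\alpha^{(i)},\qquad 
h\,\Gamma_\lambda=\Gamma_\lambda\sum_ih^{(i)},\qquad 
\Phi\,\Gamma_\lambda=\Gamma_\lambda\sum_i\lambda_i^{-1}\phi^{(i)} . \tag{5}$$
The first identity is the projection formula, since $\alpha\in A^1(X)$ and $\sum\lambda_i\alpha_i\in A^1(S^\lambda)$ have the same pullback to $\Gamma_\lambda$. The second holds because $\Gamma_\lambda$ raises degree by $2n-2\ell(\lambda)$. The third follows from (3), since $\phi_\lambda$ commutes with $G_\lambda$.

The images of the $\Gamma_\lambda$ span $H^*(X)$, so (5) gives $[e_\alpha,\Phi]=(\alpha,\alpha)h$ on $H^*(X)$. Also $\Phi$ has degree $-2$. Uniqueness of $f_\alpha$ gives $\operatorname{cl}(\Phi)=\tilde f_\alpha$. ∎

## 5. Proof of the theorem

By Lemma 3, the space $\operatorname{cl}(F_1)$ contains every $e_a$. By Lemmas 4 and 1, it contains every $\tilde f_\alpha$ with $\alpha\in A^1(S)$ and is stable under bracketing with these elements.

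Taking $\alpha$ ample and $a=b=\alpha$ in (4), we find that it contains $h$ and $\tilde f_\delta$. By (4) again, it contains $a\wedge\alpha$ for all $a\in A^1(X)$ and $\alpha\in A^1(S)$. These wedges span $\bigwedge^2A^1(X)$, since $A^1(S)$ has codimension at most one in $A^1(X)$. Therefore $\mathfrak g\subset\operatorname{cl}(F_1)$.

By Lemma 2, each $x\in\mathfrak g$ has a unique lift $\rho(x)\in F_1$. The map $\rho$ is linear, and $\rho(e_a)=\Delta_{X*}a$ by Lemma 3. For $x,y\in\mathfrak g$, the correspondence
$$[\rho(x),\rho(y)]-\rho([x,y])$$
is homologically trivial and lies in $F_2$ by Lemma 1. It vanishes by Lemma 2. ∎

## 6. Complements

### Weak splitting

As in [Ob], the theorem implies Beauville's weak splitting conjecture for $X$, first proved in [MN]. The resulting proof is now independent of [MN].

**Corollary.** *The subring $R\subset A^*(X)$ generated by divisors injects into cohomology.*

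*Proof.* Since $F_1$ is graded by codimension, $\rho$ respects degrees. So the elements of $\mathfrak g$ of degree at most $0$ preserve the line $\mathbb Q1$. By the Poincaré–Birkhoff–Witt theorem, $R$ is the $\mathfrak g$-module generated by $1$. It is finite-dimensional, and $h$ acts on $R^i$ by $2i-2n$.

The kernel of $R\to H^*(X)$ is a submodule contained in $R^{>0}$. Since $\mathfrak g$ is semisimple, the kernel has an invariant complement. This complement is graded because it is $h$-stable. It therefore contains $1$, and so equals $R$. ∎

### The explicit formulas

We now show that $\rho$ is given by Oberdieck's formulas, which proves [Ob, Theorem 3.1] as well.

Let $\mathfrak q_k$, for $k\neq0$, be the Nakajima correspondences. They satisfy $[\mathfrak q_k,\mathfrak q_{-k}]=k\,\mathrm{id}\times\Delta$, and all other commutators vanish. Moreover, $\Gamma_\lambda$ is $\mathfrak q_{\lambda_1}\cdots\mathfrak q_{\lambda_{\ell(\lambda)}}$ applied to the vacuum (see [Na] and [NOY, §2]). Colons denote normal ordering, which places the negative indices on the right.

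**Proposition.** *For $\alpha\in A^1(S)$,*
$$\rho(e_\alpha)=-\sum_{k>0}\mathfrak q_k\mathfrak q_{-k}(\Delta_*\alpha),\qquad 
\rho(e_\delta)=-\frac16\sum_{i+j+k=0}{:}\mathfrak q_i\mathfrak q_j\mathfrak q_k(\Delta_{123}){:}\,,$$
$$\rho(h)=2\sum_{k>0}\frac1k\,\mathfrak q_k\mathfrak q_{-k}(c_2-c_1),\qquad 
\rho(\tilde f_\alpha)=-2\sum_{k>0}\frac1{k^2}\,\mathfrak q_k\mathfrak q_{-k}(\alpha_1+\alpha_2),$$
$$\rho(\tilde f_\delta)=-\frac13\sum_{i+j+k=0}{:}\mathfrak q_i\mathfrak q_j\mathfrak q_k(\Theta_{ijk}){:}\,,$$
*where $i,j,k$ are nonzero and*
$$\Theta_{ijk}=\frac{\Delta_{12}}{k^2}+\frac{\Delta_{13}}{j^2}+\frac{\Delta_{23}}{i^2}+\frac{2c_1}{jk}+\frac{2c_2}{ik}+\frac{2c_3}{ij}.$$

*Proof.* Let $Q$ be a summand on a right-hand side, with argument $\gamma$. Commuting its negative operators to the vacuum writes $Q\circ\Gamma_\lambda$ as a combination of terms $\Gamma_\mu\circ(\gamma\times\Delta\times\cdots\times\Delta)$. The diagonals join the untouched parts of $\lambda$ to the same parts of $\mu$, so they lie on straight pairs. By (1) and (2), each term of $\gamma$ has at most one edge. Hence $Q\in F_1$ by (3). By Lemma 2, it suffices to check the formulas in cohomology.

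In cohomology, the first two formulas are Lehn's [Le]. The right-hand sides of the next two kill the vacuum. Their commutators with $\mathfrak q_k(u)$, for any $k\ne0$, are $\mathfrak q_k(hu)$ and $k^{-1}\mathfrak q_k(\phi u)$ respectively. By (5), they equal $h$ and $\tilde f_\alpha$.

Thus bracketing with $\tilde f_\alpha$ acts on the argument of $\mathfrak q_i\mathfrak q_j\mathfrak q_k$ by
$$\psi=\phi^{(1)}/i+\phi^{(2)}/j+\phi^{(3)}/k .$$
Put $\sigma=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$. Then
$$(\phi^{(3)})^2\Delta_{123}=4(\alpha,\alpha)\Delta_{12},\qquad 
\phi^{(1)}\phi^{(2)}\Delta_{123}=4(\alpha_1+\alpha_3)(\alpha_2+\alpha_3)=4(\alpha,\alpha)c_3+4\sigma ,$$
and likewise after permuting the factors. Since $i+j+k=0$, we have $\frac1{ij}+\frac1{ik}+\frac1{jk}=0$. So the terms in $\sigma$ cancel, and $\psi^2\Delta_{123}=4(\alpha,\alpha)\Theta_{ijk}$. The last formula now follows from the second identity in (4), with $\alpha$ ample. ∎
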